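\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}\newcommand{\A}{\mathbb A}\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbb K}\newcommand{\ri}{\mathcal O}\newcommand{\U}{\mathcal U}
\newcommand{\p}{\mathfrak p}\newcommand{\m}{\mathfrak m}
\newcommand{\fM}{\mathfrak M}\newcommand{\fl}{\mathfrak l}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\tr}{tr}
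\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Special values of $L$-functions and false Tate curve extensions:\\ the congruences at every odd ordinary prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the conjectured congruences between twisted $L$-values of an elliptic curve over $\Q$ in a false Tate curve tower, with the N\'eron periods. They hold for every odd prime $p$ of good ordinary reduction, at every layer and for every cyclotomic twist. Nothing is assumed about the conductor, the representation modulo $p$ or the $\mu$-invariants. The proof combines Hida's $p$-adic Rankin--Selberg method over auxiliary cyclic fields of large degree with the equidistribution of CM points.
\end{abstract}

\section{Introduction}

Fix an elliptic curve $E/\Q$ of conductor $N$ and an odd prime $p$ at which $E$ has good ordinary reduction. Let $m>1$ be a $p$-power free integer, put $\Q_{FT,n}=\Q(\mu_{p^n},\sqrt[p^n]{m})$, and let $\Q_{FT}$ be the union of these fields. The non-commutative Iwasawa theory of \cite{CFKSV} predicts a $p$-adic $L$-function whose value at an Artin representation $\rho$ of $\Gal(\Q_{FT}/\Q)$ is
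\[
R(\rho)=e_p(\rho)\,u^{-\ord_pN_\rho}\,\frac{P_p(\hat\rho,u^{-1})}{P_p(\rho,w^{-1})}\cdot
\frac{L_{\{p,q|m\}}(E,\rho,1)}{\Omega_+(E)^{\dim\rho^+}\Omega_-(E)^{\dim\rho^-}} .
\]
Here $1-a_pX+pX^2=(1-uX)(1-wX)$ with $u\in\Z_p^\times$, and $\Omega_\pm(E)$ are the N\'eron periods. The symbols $e_p(\rho)$, $N_\rho$, $P_p(\rho,X)$ and $\hat\rho$ denote the local constant, conductor, local polynomial and dual of $\rho$. The Euler factors at the primes dividing $pm$ are omitted.

Let $\chi_n$ be a character of order $p^n$ of $\Gal(\Q_{FT,n}/\Q(\mu_{p^n}))$. Let $\rho_n$ and $\sigma_n$ be induced to $\Q$ from $\chi_n$ and from the trivial character. These representations are congruent modulo $p$, which leads to the following prediction \cite{DD,B2}.

\paragraph{Conjecture:} For all $n\ge1$ and all finite order characters $\psi$ of $\Gamma=\Gal(\Q_{cyc}/\Q)\cong\Z_p$, the numbers $R(\rho_n\otimes\psi)$ and $R(\sigma_n\otimes\psi)$ are $p$-integral, and
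\[|R(\rho_n\otimes\psi)-R(\sigma_n\otimes\psi)|_p<1 .\]

T.~and V.~Dokchitser \cite{DD} tested this numerically. Bouganis proved it with automorphic periods in place of N\'eron periods \cite{B1}. In \cite{B2} he obtained the N\'eron periods for $p=3$, $n=1$, $\psi=1$, assuming that (a) $E$ is semistable and $E[3]$ has conductor $N$, (b) $m$ is prime to $3N$, and (c) $E[3]$ is irreducible. The conjecture is the first consequence of a system of congruences found by Kato \cite{Ka}. Delbourgo and Ward \cite{DW} obtained weak forms of that system for semistable curves, and curves with complex multiplication are studied in \cite{B3,Ki}. Integrality has remained an obstacle; an integrality hypothesis is imposed in \cite{DL}, for instance.

\emph{In this paper we prove the Conjecture, with no further hypothesis} (Theorem~\ref{main}). In particular, Eisenstein primes, additive reduction away from $p$, and arbitrary $m$ are allowed.

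The proof has two parts. The first is integrality. As in \cite{B2}, Hida's method over $F=\Q(\mu_{p^n})^+$ bounds the denominators by a congruence number divided by a symmetric square $L$-value. Bouganis observed that comparing these two numbers leads to the Tamagawa number conjecture for twists of the adjoint motive. We avoid that conjecture. We construct cyclic extensions $F'/F$ over which the valuation of this quotient is at most $o([F':F])$. A denominator over $F$ would produce one over $F'$ of valuation proportional to $[F':F]$, so there is none. The primes ramified in $F'$ are chosen in the manner of Kolyvagin and Taylor--Wiles primes (see \cite{MR}). Families of tamely ramified characters of $p$-power order also occur in \cite{KN}.

The second part is the congruence. We use the equidistribution theorem of Cornut and Vatsal \cite{CV} to pass from the integrality of $L$-values to the integrality of a kernel on a definite quaternion algebra. Their theorem was used to compare periods in \cite{TU}. Theta elements in the style of \cite{BD} then give the result.

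\section{Basic notations}

We fix an isomorphism $\C\cong\C_p$. We write $\ord=\ord_p$, let $\m$ be the open unit disc of $\C_p$, and write $a\sim b$ if $a$ is a $p$-adic unit times $b$. Put $\Omega=\Omega_+\Omega_-$ and $F_n=\Q(\mu_{p^n})^+$. We normalise $e_p(\rho)$ as Deligne's local constant of $\hat\rho$, so that $e_p(\vartheta)=\int_{p^{-c}\Z_p^\times}\vartheta(x)e^{2\pi ix}dx$ for a character of conductor $p^c>1$. This is the normalisation of the usual $p$-adic $L$-function of $E$.

A real abelian field $F$ is called \emph{admissible} if $p$ is totally ramified in it and the primes dividing $N$ are unramified. We write $d$, $D$, $\mathfrak d$ and $\p$ for its degree, discriminant, different and prime above $p$. The letter $K$ denotes a CM quadratic extension of $F$ ramified at $\p$, and $\mathfrak P$ denotes its prime above $p$.

Let $S$ be a finite set of primes of $F$ other than $\p$. Let $\chi$ be a finite order Hecke character of $K$ unramified outside $S\cup\{\p\}$. We define $R_S(\chi)$ by the formula for $R(\rho)$ with $\rho=\Ind_K^\Q\chi$, omitting now the Euler factors above $S\cup\{\p\}$. Its period is $\Omega^d$. If $\chi$ is unramified or wildly ramified at $\mathfrak P$, its local root number is a root of unity \cite{Ta}, so $e_p(\rho)\sim N_\rho^{1/2}$.

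The next lemma is part of a conjecture of Stevens, proved by Chi, Liu and Nie \cite{CLN} by means of the unbounded denominators theorem. We include the short argument for the case we need.

\begin{lemma}\label{opt}
Let $E_1$ be the $X_1(N)$-optimal curve isogenous to $E$. The kernel of reduction at $p$ in $E_1[p]$ is not $G_\Q$-stable, and $\Omega(E_1)/\Omega(E)$ is $p$-integral.
\end{lemma}
\begin{proof}
Suppose the kernel is stable, and let $E_2$ be the quotient by it. The dual isogeny $E_2\to E_1$ is an isomorphism on formal groups over $\Z$. By optimality it pulls back to a connected unramified cover of $X_1(N)$ of degree $p$. The Weierstrass functions $x/y$ and $1/y$ of $E_2$ generate this cover and have $q$-expansions in $\Z[[q]]$.

A modular form with integral $q$-expansion on a finite index subgroup of $SL_2(\Z)$ is a congruence form \cite{CDT}. Clearing poles, we see that the cover belongs to a congruence subgroup. This subgroup contains $\mat1101$ and $\mat10N1$, which generate a subgroup of $\Gamma_1(N)$ dense for the congruence topology. This is a contradiction.

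Consequently a cyclic isogeny $E_1\to E$ is \'etale at $p$, and $\Omega(E_1)/\Omega(E)$ is its degree up to a unit.
\end{proof}

It therefore suffices to treat $E=E_1$, and \emph{we assume this from now on}. The Manin constant is then prime to $p$, since $p\nmid2N$ (by the argument of \cite{Ma}; see also \cite{CLN}).

Let $G_p$ be a decomposition group at $p$. Choose $\sigma_0$ in its inertia group with cyclotomic character $-1$. Write the representation $\varrho$ on $T_pE$ in a basis with $\varrho(\sigma_0)=\diag(-1,1)$; then $\varrho|_{G_p}$ is upper triangular. Let $\nu\ge0$ be the largest integer for which there is a real quadratic character $\epsilon$ such that $\varrho(\sigma)$ is diagonal or antidiagonal modulo $p^\nu$ according as $\epsilon(\sigma)=1$ or $-1$. It is finite, because $V_pE$ remains absolutely irreducible over real fields. If $\nu>0$, then $E[p]$ is irreducible and $\epsilon(G_p)=1$.

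Let $e_+=\mat0100$, $e_0=\mat100{-1}$ and $e_-=\mat0010$. For $i\le\nu$ the lattice $L_i=\langle e_+,p^ie_0,e_-\rangle$ in $\ad^0\varrho$ is stable. Put $A_i=L_i\otimes\Q_p/\Z_p$ and $W=L_\nu/pL_\nu$. For such modules and their quotients $Y$, the $G_p$-submodule coming from $e_+$ is denoted by $Y^+$.

If $E[p]$ is irreducible, put $\mathcal W=\{W\}$. Otherwise $\nu=0$, and $\varrho$ is lower triangular and non-split modulo $p$ by Lemma~\ref{opt}. In that case put $\mathcal W=\{W,\,W/\langle e_-\rangle,\,\langle e_-\rangle\}$, with $\langle e_-\rangle^+=0$. For each $Y\in\mathcal W$, the dimension of $Y^+$ equals that of the space fixed by complex conjugation.

\begin{lemma}\label{stable}
Let $Y\in\mathcal W$. Then $Y^+$ contains no $G_\Q$-stable line, and no non-zero $G_\Q$-map from $Y$ to an even character kills $Y^+$.
\end{lemma}
\begin{proof}
By Lemma~\ref{opt}, $\varrho$ is not upper triangular modulo $p$. So neither $\langle e_+\rangle$ nor $\langle e_+,p^\nu e_0\rangle$ is stable in $W$, and $\langle e_+\rangle$ is not stable in $W/\langle e_-\rangle$. The character $\langle e_-\rangle$ is odd.

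The kernel of a map to a character is $\sigma_0$-stable. Hence the only remaining possibility is that $\langle e_+,e_-\rangle\subset W$ is stable with even quotient. Then $L_{\nu+1}$ is stable. By duality for the trace form, $e_0$ is an eigenvector modulo $p^{\nu+1}$, for an even character of order at most two. This character is non-trivial, since $\varrho$ is not diagonal modulo $p$. This contradicts the choice of $\nu$.
\end{proof}

\section{Measures and the $p$-adic Rankin--Selberg convolution}

In this section $F$ is any admissible field.

\begin{lemma}\label{measure}
There is a measure on $\Gamma$, with values in a finitely generated $\Z_p$-submodule of $\C_p$, whose integral against every finite order character $\psi$ is $R_S(\chi\psi)$.
\end{lemma}
\begin{proof}
This is the modular symbol construction over $K$ \cite{Ha,De}, which we recall. Since $p$ is totally ramified in $K$, the curve has no complex multiplication over $K$, so its base change is cuspidal. Its stabilisation with $U_{\mathfrak P}=u$ defines a compactly supported cohomology class of degree $d$ on a fixed arithmetic orbifold. The periods of this class over integral Borel--Moore cycles form a finitely generated group.

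Let $\mathfrak f$ be the prime-to-$p$ conductor of $\chi$. Integrate over the translates of the diagonal torus by unipotent elements of denominator $\mathfrak f\mathfrak P^k$, and multiply by $u^{-k}$. This gives a measure on the ray class group modulo $\mathfrak f\mathfrak P^\infty$. By Birch's lemma, its integral against $\chi'=\chi\psi$ is the $L$-value without the Euler factors at $\mathfrak f\mathfrak P$, multiplied by the regularised local integral
\[\int_{K_{\mathfrak P}}\chi'(x)\,u^{\ord_{\mathfrak P}x}\,e^{2\pi i\operatorname{Tr}x}\,dx .\]
Here we ignore a non-zero constant and the value of $\psi$ at a fixed element. By Tate's local functional equation and the inductivity of local constants in degree zero, this integral is, in the same sense, the factor at $p$ in $R_S(\chi')$. The remaining Euler factors in $S$ are Iwasawa functions.
\end{proof}

Let $\mu(\chi)\in\mathbb R\cup\{\infty\}$ be the least valuation of a value of this measure. Then
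\begin{equation}\label{mu}
\mu(\chi)=\lim\ord R_S(\chi\psi)\qquad\text{as the order of $\psi$ tends to }\infty .
\end{equation}
It is independent of $S$, because Euler factors away from $p$ have $\mu$-invariant zero. Our first aim is to show that $\mu(\chi)\ge0$.

\paragraph{Hilbert modular forms:} We follow \cite{Sh2,Hi}. The group $U_0(\fM)$ consists of the matrices $\mat abcd$ with unit determinant, $a,d$ integral, $b\in\mathfrak d^{-1}$ and $c\in\mathfrak d\fM$. Right translation by its Atkin--Lehner element is written $\tau_\fM$, and $\tau_\beta=\tau_{\p^\beta}$. A holomorphic form of parallel weight $k$ has an expansion
\[h\mat yx01=|y|^{k/2}\Big(a_0(y)+\sum_{\xi\gg0}a_h(\xi y)\,\mathbf e_F(\xi x)\,e^{-2\pi\operatorname{Tr}(\xi y_\infty)}\Big),\]
and $U=U_\p$ acts by $a_{Uh}(y)=a_h(\varpi_\p y)$. Let $\ri\subset\C_p$ be a complete discrete valuation ring containing $\Z_p^{nr}$. We use the $q$-expansion principle \cite{DR} in the following form: \emph{if $h$ has level $\Gamma_1(p^\infty)$ at $p$ and coefficients in $\ri$, so do its translates by finite adelic matrices trivial at $p$.}

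Let $f$ be the normalised newform of $E/F$, of level $N\ri_F$. Its ordinary stabilisation is $f_0=f-u^{-1}\tau_1f$. Put $\check f=\bar f-u^{-1}\tau_1\bar f$. We write $\langle h_1,h_2\rangle$ for the integral of $h_1h_2$ over the $PGL_2$ quotient of the relevant level, with the hyperbolic measure.

Let $h$ have weight two, trivial central character and level $U_0(\p^\beta)$ at $\p$. Suppose that its constant term vanishes at all points whose $\p$-component is upper triangular. Then $eh=\lim U^{k!}h$ is cuspidal, since $U$ has non-unit eigenvalues on such constant terms. The form $(1-U^{-2})eh$ is old at $\p$, so it is the ordinary stabilisation of a form $h^\flat$ of level prime to $p$. Explicitly,
\[h^\flat=\sum_{k\ge0}V^k(pU^{-1})^k(1-U^{-2})eh,\]
where $V$ is the shift of coefficients with $UV=1$. Thus $h^\flat$ is integral if $Uh$ is. Taking the trace to level $\p$ gives $\langle h,\tau_\beta\check f\rangle=\langle U^{\beta-1}h,\tau_1\check f\rangle$. Moreover $U$ is self-adjoint for the pairing twisted by $\tau_1$, and
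\[\langle f_0,\tau_1\check f\rangle=\big((1+u^{-2})a_p-2(p+1)u^{-1}\big)\langle f,\bar f\rangle=(u-w)(1-u^{-2})\langle f,\bar f\rangle .\]
Hence
\begin{equation}\label{flat}
\langle h,\tau_\beta\check f\rangle=u^{\beta-1}(u-w)\,\langle h^\flat,\bar f\rangle .
\end{equation}
The computation is local at $\p$, so it also applies to translates of $f$ away from $p$. For $F=\Q$ it applies to levels of type $\Gamma_1$ away from $p$, once the diamond operator $\langle p\rangle$ is inserted in $U^{-2}$ and $pU^{-1}$.

Let $\T$ be the local component containing $f_0$ of the $\Z_p$-algebra generated by $U$ and the $T_v$ $(v\nmid pN)$ on ordinary cusp forms of weight two, trivial central character and level $U_0(N\p)$. It is reduced. Let $\lambda:\T\to\Z_p$ be given by $f_0$, with kernel $\wp$, and let $c(F)$ generate $\lambda(\operatorname{Ann}\wp)$. Put
\[\mathcal A(F)=D\,\pi^{2d}\langle f,\bar f\rangle/\Omega^d .\]
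The Rankin--Selberg formula for the Petersson norm \cite{Sh2} reads
\begin{equation}\label{pet}
\mathcal A(F)\sim\frac{D^2\,L^{(N)}(\Sym^2E/F,2)}{(\pi\Omega)^d}\prod_{v|N}\big(1-a_v^2\,Nv^{-2}\big)^{-1},
\end{equation}
where a superscript indicates omitted Euler factors.

\begin{proposition}\label{RS}
There is a number $\delta(F)\ge\ord\mathcal A(F)-\ord c(F)$ with the following property. Let $K$ and $\chi$ be as above, and let $\ri$ be the completion of $\Z_p^{nr}[\chi]$. Let $G_\Q\to C$ be a homomorphism to a finite cyclic $p$-group. Then there is $\mathcal L\in\ri[[\Gamma]][C]$ such that
\[\mu(\chi\xi)=\delta(F)+\mu(\xi(\mathcal L))\]
for every character $\xi$ of $C$. In particular $\mu(\chi)\ge\delta(F)$.
\end{proposition}
\begin{proof}
Enlarge $S$ to contain the primes dividing $N$ and all primes other than $\p$ that ramify in $K$ or in $C$. Let $\chi'=\chi\xi\psi$ be wildly ramified at $\mathfrak P$. Let $g$ be the weight one form with $a_g(y)=\sum\chi'(\mathfrak a)$, the sum being over the integral ideals of $K$ of norm $y\ri_F$ that are prime to $S$ and $p$. Let $\omega$ be its central character. It has level $\fM=\fM'\p^\beta$, where $\fM'$ is a fixed large power of $\prod_{v\in S}v$, and it is new at $\p$. For $\rho=\Ind\chi'$ we have $N_\rho\sim D^2p^\beta$.

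Take the weight one Eisenstein series of central character $\omega^{-1}$ whose section is supported on $B(\A_f)U_0(\fM)$, $B$ being the upper Borel subgroup, and equals $|y|^s$ on $\mat yx01$. Let $\mathcal E$ be its value at $s=1/2$ multiplied by $L^{(\fM)}(1,\omega)$. The lattice $\mathfrak d^{-1}$ has covolume $D^{-1/2}$, so unfolding gives
\[\langle g\mathcal E,\check f\rangle\sim D^{-1/2}\pi^{-d}L^{(\fM)}(E/K,\chi',1).\]
In the Fourier expansion of $\tau_\fM\mathcal E$, the Whittaker integral at $y=1$ contributes $|\mathfrak d\fM|_v^{1/2}$ at a finite place $v$ and $-2\pi i$ at a real place. This gives the usual formula
\[\tau_\fM\mathcal E\sim\pi^d(Dp^\beta)^{-1/2}G,\qquad a_G(y)=\omega(y)^{-1}\sum_{\mathfrak a\mid y\ri_F,\ (\mathfrak a,\fM)=1}\omega(\mathfrak a).\]
Also $\tau_\beta g$ is a root of unity times the form $\theta$ with $a_\theta(y)=\omega(y_\p)a_g(y)$.

Let $h$ be the trace of $\theta\cdot\tau_{\fM'}^{-1}G$ to level $N\p^\beta$. It satisfies our condition on constant terms, because $\theta$ is $\p$-depleted. Write $\ell(h)$ for the coefficient of $f_0$ in $eh$. The preceding formulas and \eqref{flat} give
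\begin{equation}\label{interp}
R_S(\chi')\sim D\pi^{2d}\Omega^{-d}\langle h,\tau_\beta\check f\rangle\sim(1-u^{-2})\,\mathcal A(F)\,\ell(h).
\end{equation}

Since $\theta$ is $\p$-depleted, $Uh$ is unchanged if $G$ is replaced by $(1-VU)G$. The coefficients of $\theta$ and of $(1-VU)G$ are the values at $\xi\psi$ of fixed elements of $\ri[\Gamma\times C]$. These expansions are modular forms for every finite order character, wild or not. So, at each finite level, their coefficients in the group ring are modular forms over $\ri$.

By the $q$-expansion principle, $\tau_{\fM'}^{-1}$ and the trace preserve forms over $\ri$. So do $e$ and $\T$. Finally $c(F)\ell(h)$ is the first coefficient of $t\,eh$ for a fixed $t\in\operatorname{Ann}\wp$. Hence $c(F)\ell(h)$ is the value at $\xi\psi$ of an element $\mathcal L\in\ri[[\Gamma]][C]$. The result follows from \eqref{mu} and \eqref{interp}, with $\delta(F)=\ord\big((1-u^{-2})\mathcal A(F)/c(F)\big)$.
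\end{proof}

The factors of \eqref{pet} are treated by Shimura's method of half-integral weight.

\begin{proposition}\label{sym}
Let $\eta$ be an even Dirichlet character of conductor $cp^k$, with $p\nmid c$ and $k\ge2$, whose prime-to-$p$ component has odd order. Then
\[\ord\frac{p^{2k}L^{(2N)}(\Sym^2E\otimes\eta,2)}{\pi\Omega}\ge\nu .\]
\end{proposition}
\begin{proof}
Here $F=\Q$, and we use classical Petersson products. Let $b$ be a large power of $2Nc$, and put $M'=4b^2$ and $M=M'p^{2k}$. Let $f^\circ$ be $f$ with the Euler factors at $b$ removed.

Put $\phi(n)=\eta(n)$ if $n\equiv1\bmod b$ and $\phi(n)=0$ otherwise, and let $\theta_\phi=\sum_{n\in\Z}\phi(n)q^{n^2}$. Let $\mathcal E$ be $L^{(M)}(2,\eta^2)$ times the value at $s=0$ of
\[\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(M)}\eta(d_\gamma)\,j(\gamma,z)^{-3}\operatorname{Im}(\gamma z)^s ,\]
where $j$ is the automorphy factor of weight $1/2$. The product $\theta_\phi\mathcal E$ has weight two on $\Gamma_0(M)\cap\Gamma_1(b)$. Up to a power of $2$, its trace to $\Gamma_0(M)$ is $\mathcal E\sum_{(n,b)=1}\eta(n)q^{n^2}$. Unfolding gives
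\begin{equation}\label{unf}
\langle\theta_\phi\mathcal E,\check f^\circ\rangle\sim\pi^{-1}L^{(M)}(2,\eta^2)\sum_{(n,b)=1}\eta(n)a_{n^2}n^{-2}=\pi^{-1}L^{(2N)}(\Sym^2E\otimes\eta,2).
\end{equation}

By Poisson summation, $\tau_M\theta_\phi\sim\theta_{\hat\phi}$, where $\hat\phi$ is the unitary Fourier transform modulo $bp^k$. The function $\hat\phi$ is integral and supported on the integers prime to $p$. By \cite[Proposition 1]{Sh1}, $G=p^{2k}\pi^{-2}\tau_M\mathcal E$ is holomorphic, and its $n$-th coefficient is a $p$-integral multiple of
\[p^{2k}\pi^{-2}\cdot M^{-3/4}\,\pi\sqrt n\,L(1,\vartheta_n),\]
where $\vartheta_n$ is the primitive character attached to $\eta\big(\frac{-n}{\cdot}\big)$. For $p\nmid n$ the character $\vartheta_n$ is odd, and its conductor is $p^k$ times an integer $>1$ prime to $p$. So $L(1,\vartheta_n)\sim\pi p^{-k/2}B_{1,\bar\vartheta_n}$, the Bernoulli number is integral, and so is the coefficient.

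Therefore $Uh$ is integral for $h=\theta_{\hat\phi}G$. The condition on constant terms holds, since $\theta_{\hat\phi}$ is $p$-depleted. By \eqref{flat}, \eqref{unf} and the $q$-expansion principle, $g=\tau_{M'}^{-1}h^\flat$ is an integral cusp form on $\Gamma_1(M')$, and
\[\mathcal I:=\frac{\pi^2\langle g,\bar f^\circ\rangle_{\Gamma_1(M')}}{\Omega}\sim\frac{p^{2k}L^{(2N)}(\Sym^2E\otimes\eta,2)}{\pi\Omega}.\]
We have used that $\Gamma_1(M')$ has index prime to $p$ in $\Gamma_0(M')\cap\Gamma_1(b)$.

The Jacobian $J=J_1(M')$ has good reduction at $p$, and $g\,dq/q$ is an integral differential on it. Let $\omega_E$ be the N\'eron differential. The optimal parametrisation and the degeneracy maps give $\alpha\in\Hom(J,E)\otimes\Z_p$ with $\alpha^*\omega_E=f^\circ dq/q$. The dual map $\alpha^\vee$ pulls $g\,dq/q$ back to $\mathcal I\omega_E$, up to a fixed unit. Hence $\mathcal I$ is integral.

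Suppose now that $\nu>0$. Let $E'$ be the twist of $E$ by $\epsilon$, with newform $f'$. The isomorphism $E\cong E'$ is defined over a quadratic field contained in both $\mathbb R$ and $\Q_p$. It carries $\omega_E$ to a differential $\omega'$ which is a generator over $\Z_p$ and has the same period lattice. As $E'[p]$ is irreducible, there is $\alpha'\in\Hom(J,E')\otimes\Z_p$ with $\alpha'^*\omega'=f'^\circ dq/q$. Its dual pulls $g\,dq/q$ back to $\mathcal I'\omega'$, with the same unit, where $\mathcal I'$ is defined using $f'^\circ$. We have $\mathcal I'=\mathcal I$, because $\epsilon(p)=1$ and \eqref{unf} involves only the coefficients $a_{n^2}$.

Composing $E\cong E'$ with $\diag(1,-1)$ gives a $G_\Q$-isomorphism $\iota:E[p^\nu]\to E'[p^\nu]$ which inverts the Weil pairing. By \cite{Ra}, passing to generic fibres is exact and fully faithful on finite flat group schemes over $\Z_p$, and on the models $\iota^*\omega'=\omega_E$. Since $f^\circ\equiv f'^\circ\bmod p^\nu$, the map
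\[\alpha'-\iota\alpha:J[p^\nu]\to E'[p^\nu]\]
vanishes on cotangent spaces, and so on multiplicative parts. Its image is some $E'[p^i]$ by irreducibility, and it has no multiplicative part. So the map is zero. Dually, $\alpha'^\vee\iota=-\alpha^\vee$ on $E[p^\nu]$. Pulling back $g\,dq/q$ gives $\mathcal I'\equiv-\mathcal I\bmod p^\nu$, whence $p^\nu\mid\mathcal I$.
\end{proof}

\section{Towards the congruences}

In this section $r$ is a large integer, $r'=\lfloor r/2\rfloor$ and $j=\lfloor r/4\rfloor$. Implied constants are independent of $r$. Fix $\kappa_0:G_\Q\to\Gamma\cong\Z_p$. For a torsion module $Y$ with submodule $Y^+$, let $\Sel(F,Y)$ be the group of classes in $H^1(F,Y)$ that are unramified outside $pN$ and vanish in $H^1(I_\p,Y/Y^+)$.

\subsection{Auxiliary cyclic fields}

Let $\tilde\kappa:G_\Q\to\Z/p^{r'}$ be unramified at $2pN$. Put $\kappa=\kappa_0+p^r\tilde\kappa\bmod p^{r+j}$, and let $F'$ be the extension of $F_1$ cut out by $\kappa$. The field $F'$ is admissible, contains $F_{r+1}$, and has degree $d'=\frac{p-1}2p^{r+j}$. It has $O(1)$ primes above $2N$, and $\sigma_0\in G_{F'}$. We write $1+X$ for the generator of $\Gal(F'/F_1)$ with $\kappa=1$.

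\begin{proposition}\label{aux}
For all large $r$ one can choose $\tilde\kappa$ so that, for every $Y\in\mathcal W$, the group $\Sel(F',Y)$ is killed by $X^{p^r+p^{r'}+O(1)}$ and has dimension $O(p^r)$.
\end{proposition}
\begin{proof}
Let $\Sigma$ be the set of places dividing $2pN\infty$. Let $\Lambda=\F_p[[X]]$, with fraction field $\K$. Let $\mathbf Y$ be the sum of the modules $Y\otimes\eta$, for $Y\in\mathcal W$ and $\eta$ a character of $\Gal(F_1/\Q)$. Let $\mathbf M$ be $\mathbf Y\otimes\Lambda$ twisted by $(1+X)^{\kappa_0}$. Put $\mathbf M^*=\Hom_\Lambda(\mathbf M,\Lambda\otimes\mu_p)$, and let $\mathbf M^{*+}$ be the annihilator of $\mathbf M^+$. We fix a generator of $\mu_p$.

Let $\mathcal S$ be the kernel of
\[H^1(G_\Sigma,\mathbf M_\K)\to H^1(\Q_p,(\mathbf M/\mathbf M^+)_\K),\]
and define $\mathcal S^*$ likewise. Over $\K$ the local groups $H^0$ and $H^2$ of all subquotients vanish at the finite places of $\Sigma$, and so does $H^1$ away from $p$. By Poitou--Tate duality and the condition on $\dim Y^+$, the parts of $\mathcal S$ and $\mathcal S^*$ belonging to any one summand $Y\otimes\eta$ have equal dimension.

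\emph{Step 1: a non-degenerate pairing.} Let $H\subset G_\Sigma$ be the subgroup acting trivially on $\mathbf Y$, on $\mu_{p^\infty}$, and on the $p$-th roots of the primes in $\Sigma$. For $g,g'\in H$ define a pairing on $\mathcal S\times\mathcal S^*$ by
\[P_{g,g'}(c,c^*)=\langle c(g),c^*(g')\rangle .\]
We claim that some finite sum $\sum_iP_{g_i,g_i}$ is non-degenerate.

Let $\mathcal P$ be the group of such sums. It contains $P_{g,g'}+P_{g',g}$. A suitable central element of $G_\Sigma/H$ acts on $\mathbf M$ by a scalar $x$ of infinite order, and on $\mathbf M^*$ by $x^{-1}$. Conjugating $g$ by its powers shows that $\mathcal P$ contains $z(x)P_{g,g'}+z(x^{-1})P_{g',g}$ for every Laurent polynomial $z$ over $\F_p$. The pairs $(z(x),z(x^{-1}))$ are Zariski dense in $\K^2$. So the Zariski closure of $\mathcal P$ contains the $\K$-span $\mathcal V$ of all the $P_{g,g'}$. It now suffices to find, for each summand separately, an element of $\mathcal V$ that is non-degenerate on it.

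Suppose that an element of maximal rank on a summand is degenerate. Take non-zero $c$ and $c^*$ in its two kernels. By maximality, every element of $\mathcal V$ vanishes on $(c,c^*)$. So the $\K$-spans $V$ of $c(H)$ and $V^*$ of $c^*(H)$ are orthogonal. They are $G_\Sigma$-stable. The central element above kills the cohomology of $G_\Sigma/H$ in all subquotients. Hence $V$ and $V^*$ are non-zero, and $c$ and $c^*$ come from their cohomology. As $\dim Y\le3$, one of them is a line.

By the theorem of Ferrero and Washington \cite{FW} and global duality, the group $H^1(G_\Sigma,\cdot)$ of such a line injects into $H^1(\Q_p,\cdot)$, and it is zero if the line is even. Thus the line is odd and lies in $\mathbf M_\K^+$ or in $\mathbf M_\K^{*+}$. The first case gives a stable line in $Y^+$. The second gives an even quotient character killing $Y^+$. Both contradict Lemma~\ref{stable}, and the claim follows.

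\emph{Step 2: the primes.} Choose cocycles $c_a$ and $c_b^*$, with values in $\mathbf M$ and $\mathbf M^*$, giving bases of $\mathcal S$ and $\mathcal S^*$. Scale them so that their classes are trivial at the places of $\Sigma-\{p\}$, and come from $\mathbf M^+$ and $\mathbf M^{*+}$ at $p$. Then $c_a\cup c_b^*$ is locally trivial everywhere, so it equals $d\varepsilon_{ab}$ for a cochain $\varepsilon_{ab}$ on $G_\Sigma$. Extend this bilinearly to cochains $\varepsilon(c,c^*)$.

Fix an open normal subgroup $H'$ of $G_\Sigma$ acting trivially on $\mathbf Y$, on $\mu_p$ and on the $p$-th roots above. Take it so small that
\[\det\Big(\sum_i\langle c_a(\varphi_i),c_b^*(\varphi_i)\rangle\Big)\]
has constant finite $X$-adic order for $\varphi_i\in g_iH'$. For large $r$, Chebotarev's theorem gives distinct primes $\ell_i\notin\Sigma$ with Frobenius elements $\varphi_i\in g_iH'$ such that $\kappa_0(\varphi_i)\equiv p^{r'}\bmod p^r$. Then $\ell_i\equiv1\bmod p^{r'+1}$.

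Let $\iota_i$ be an inertia element at $\ell_i$ acting on $\ell_i^{1/p}$ by our generator of $\mu_p$. Let $\tilde\kappa=\sum_i\kappa_i$, where $\kappa_i:G_\Q\to\Z/p^{r'}$ has conductor $\ell_i$ and $\kappa_i(\iota_i)=1$. Its reduction $\bar\kappa$ modulo $p$ vanishes on the decomposition groups in $\Sigma$.

\emph{Step 3: the bound.} Put $Z=X^{p^r}$. By Shapiro's lemma, $\bigoplus_Y\Sel(F',Y)$ lies in the cohomology of $G_{\Sigma\cup\{\ell_i\}}$ with values in $\mathbf Y\otimes\Lambda/X^{p^{r+j}}$, twisted by $(1+X)^\kappa$. Let $z$ be a Selmer class killed by $Z^2$. The invariants of $G_p$ in all the modules below have bounded dimension. So, after multiplying $z$ by $X^{O(1)}$, we may assume that it is a cocycle with values in $\mathbf Y\otimes\Lambda/Z^2$ whose class on $G_p$ vanishes modulo $\mathbf Y^+$. On this module the twist is $(1+X)^{\kappa_0}(1+Z\bar\kappa)$.

Modulo $Z$, the element $\varphi_i-1$ acts as $X^{p^{r'}}$ and kills $z(\iota_i)$. Thus $X^{p^{r'}}z\bmod Z$ is unramified at the $\ell_i$. The cohomology groups of $\mathbf M$ and $\mathbf M/\mathbf M^+$ over $G_\Sigma$ and $G_p$ respectively are fixed finitely generated $\Lambda$-modules. Hence, after multiplying $z$ by $X^{p^{r'}+O(1)}$ and changing it by a coboundary, we can write
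\[z=c+Zy,\qquad c\in\textstyle\sum_a\Lambda c_a,\]
where $y$ is a cochain with values in $\mathbf M/Z$. The cocycle condition says that $dy=-\bar\kappa\cup c$. Therefore, for $c^*=c_b^*$,
\[\zeta=y\cup c^*-\bar\kappa\cup\varepsilon(c,c^*)\]
is a $2$-cocycle with values in $\Lambda/Z\otimes\mu_p$. The sum of its local invariants is zero.

At a place of $\Sigma$ we have $\zeta=y\cup c^*$, and $y$ is a local cocycle. The invariant is zero away from $p$. At $p$ it is killed by $X^{O(1)}$, by the local conditions on $z$, $c$ and $c^*$.

At $\ell_i$ all the cochains factor through an abelian quotient, and $\ell_i\equiv1\bmod p^2$. So the invariant is, up to a fixed sign,
\[\zeta(\iota_i,\varphi_i)-\zeta(\varphi_i,\iota_i)=\langle y(\iota_i),c^*(\varphi_i)\rangle-\varepsilon(c,c^*)(\varphi_i).\]
The relation $z(\iota_i\varphi_i)=z(\varphi_i\iota_i)$ gives $X^{p^{r'}}y(\iota_i)=c(\varphi_i)$. Multiplying the reciprocity law by $X^{p^{r'}}$, we find
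\[X^{O(1)}\sum_i\Big(\langle c(\varphi_i),c^*(\varphi_i)\rangle-X^{p^{r'}}\varepsilon(c,c^*)(\varphi_i)\Big)\equiv0\pmod Z .\]
By Step 2, the bilinear form in this sum has a determinant of bounded order. So the coordinates of $c$ are divisible by $X^{p^r-O(1)}$. It follows that the original class $z$ is killed by $X^{p^r+p^{r'}+O(1)}$.

This exponent is less than $2p^r$, and $z$ was any class killed by $X^{2p^r}$. Hence the same power of $X$ kills the whole Selmer group. Finally, the $X$-torsion of the Selmer group has dimension at most $\dim H^1(G_{\Sigma\cup\{\ell_i\}},\mathbf Y)+O(1)$, which is $O(1)$. This gives the bound on the dimension.
\end{proof}

From now on $F'$ is chosen as in the proposition.

\begin{lemma}\label{length}
The group $\Sel(F',A_\nu)$ is killed by $p^{O(r)}$. The group $\Sel(F',A_0)$ has length at most $\nu d'+O(rp^r)$.
\end{lemma}
\begin{proof}
Over each $F_k$ we have $H^1_f(F_k,\ad^0V_pE)=0$. This is \cite[Theorem B]{NT} if $E$ has no complex multiplication. In general it follows from \cite{Th}, as $V_pE$ is absolutely irreducible over $\Q(\mu_{p^\infty})$. Ordinary extensions are de Rham, and $H^1_g=H^1_f$ at all places by purity. So $\Sel(F_k,A_\nu)$ is finite.

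The restriction map to the invariants of $\Sel(F_\infty,A_\nu)$ has kernel of bounded order and cokernel of corank at most two. Hence one non-zero $P\in\Z_p[[X]]$ kills all the groups $\Sel(F_k,A_\nu)$. For large $k$, the cyclotomic polynomial $\Phi_{p^k}(1+X)$ is $p$ times a unit modulo the distinguished polynomial of $P$. So, for a fixed $k_0$, the ideal generated by $P$ and the norm from $F_{r+1}$ to $F_{k_0}$ contains $p^{O(r)}$. That norm factors through the finite group $\Sel(F_{k_0},A_\nu)$. Thus $p^{O(r)}$ kills $\Sel(F_{r+1},A_\nu)$.

Let $\mathcal X$ be the dual of $\Sel(F',A_\nu)$. The inverse image of this Selmer group, among the classes of $H^1(F',W)$ unramified outside $pN$, contains $\Sel(F',W)$ with bounded codimension. By Proposition~\ref{aux}, $\mathcal X/p$ has dimension $O(p^r)$ and is killed by $X^{2p^r-1}$. For $k>r$ we have
\[\Phi_{p^k}(1+X)=X^{(p-1)p^{k-1}}+p\cdot(\text{unit}),\]
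so $\Phi_{p^k}(1+X)\mathcal X=p\mathcal X$ by Nakayama's lemma. The norm from $F'$ to $F_{r+1}$ therefore maps $\mathcal X$ onto $p^j\mathcal X$. On $\Sel(F',A_\nu)$ this norm factors, by corestriction, through $\Sel(F_{r+1},A_\nu)$. Hence $p^{O(r)}$ kills $\mathcal X$, and $\mathcal X$ has length $O(rp^r)$.

Suppose $\nu>0$. Multiplication by $p^\nu$ defines a map $A_0\to A_\nu$ with kernel $L_\nu/p^\nu L_0$. This kernel is a successive extension of $\nu$ copies of $I=W/\langle p^\nu e_0\rangle$, compatibly with the submodules $I^+$. So it suffices to show that $\dim\Sel(F',I)\le d'+O(p^r)$.

Complex conjugation acts on $I$ by $-1$, and $\dim I^+=1$. By the Greenberg--Wiles formula, $\dim\Sel(F',I)$ exceeds the dimension of its dual Selmer group by $d'+O(1)$. That dual group maps with bounded kernel to the dual Selmer group of $W$. By the same formula, the latter has dimension $\dim\Sel(F',W)+O(1)=O(p^r)$.
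\end{proof}

\subsection{The congruence number and integrality}

\begin{proposition}\label{cong}
We have $\ord c(F')\le\nu d'+O(rp^r)$.
\end{proposition}
\begin{proof}
Let $\T$ be the Hecke algebra over $F'$. Write the representation of $G_{F'}$ over $\T\otimes\Q_p$ as $\mat abcd$, with $\sigma_0\mapsto\diag(-1,1)$, so that $\lambda$ specialises it to $\varrho$. By \cite{Wi} it is unramified outside $pN$ and has cyclotomic determinant. On the decomposition group at $\p$ we have $c=0$, and $d$ is unramified with Frobenius value $U$. As in \cite{Wi}, the elements $a(\sigma)$, $d(\sigma)$ and $b(\sigma)c(\sigma')$ lie in $\T$, and the traces generate $\T$. Let $\mathcal B$ and $\mathcal C$ be the $\T$-modules spanned by the values of $b$ and $c$.

We choose values $b_1$ of $b$ and $c_1$ of $c$, and put $x=b_1c_1$ and $x_0=\lambda(x)$. If $E[p]$ is irreducible, it stays so over $F'$: otherwise it would be induced from a quadratic subfield of $F'$ in which $p$ splits. In this case we take $\lambda(b_1)$ and $\lambda(c_1)$ to be units. If $E[p]$ is reducible, then $E$ has no complex multiplication. We then take the values at two fixed elements of the commutator subgroup of $G_\Q$, with $\lambda(c_1)$ a unit and $\lambda(b_1)\ne0$. In both cases $\ord x_0=O(1)$, and we rescale the basis so that $\lambda(c_1)=1$.

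The matrices
\[\mathsf M(\sigma)=\begin{pmatrix}xa(\sigma)&xb(\sigma)c_1\\ b_1c(\sigma)&xd(\sigma)\end{pmatrix}\in M_2(\T)\]
satisfy $\mathsf M(\sigma)\mathsf M(\sigma')=x\mathsf M(\sigma\sigma')$ and $\lambda(\mathsf M)=x_0\varrho$. The dual of $\wp/\wp^2$ is the group of $\lambda$-derivations $\partial:\T\to\Q_p/\Z_p$. Applying $\partial$ to the product rule shows that
\[x_0\big(\partial\mathsf M-\partial(x)\varrho\big)\varrho^{-1}\]
is a cocycle. It has trace zero since $\det\mathsf M=x^2\det\varrho$, and its values on $I_\p$ lie in $A_0^+$. So it defines a class in $\Sel(F',A_0)$. The trace of its product with $\varrho$ is $x_0^2\,\partial(a+d)$. Hence $x_0^2\partial=0$ if the class is zero.

If $E[p]$ is irreducible, it follows that $\wp/\wp^2$ is no larger than $\Sel(F',A_0)$. The Fitting ideal of $\wp$ annihilates $\wp$, and $\lambda$ maps it to the Fitting ideal of $\wp/\wp^2$. Lemma~\ref{length} finishes this case.

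Let $E[p]$ be reducible, so that $\nu=0$. The above and Lemma~\ref{length} give $p^{e}\wp\subset\wp^2$ with $e=O(r)$. Composing $c$ with $\T$-linear maps $\mathcal C\to\F_p$ gives distinct cocycles with values in $\langle e_-\rangle$, trivial at $\p$. By Proposition~\ref{aux}, $\mathcal C$ has generators $c_1,\dots,c_s$ with $s=O(p^r)$. We may assume that $\lambda(c_i)=0$ for $i\ge2$. Put $\mathfrak a=\sum_{i\ge2}\mathcal Bc_i\subset\wp$.

Let $\partial:\T\to\F_p$ be a derivation killing $\mathfrak a$, and form the row vector $\mathbf v(\sigma)=(\partial a(\sigma),\partial(b(\sigma)c_1))$. Since $\lambda(b)\equiv0\bmod p$, we have
\[\mathbf v(\sigma\sigma')=\lambda(a(\sigma))\mathbf v(\sigma')+\mathbf v(\sigma)\varrho(\sigma').\]
So $\mathbf v\varrho^{-1}$ is a cocycle with values in $W/\langle e_-\rangle$, and its class lies in the Selmer group. The cocycle determines $\partial$, because $d(\sigma)=\det\varrho(\sigma)\,a(\sigma^{-1})$. By Proposition~\ref{aux}, $\wp/\mathfrak a$ has $O(p^r)$ generators.

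Let $\mathfrak b\subset\wp$ be generated by lifts of these and by the $b_1c_i$ with $i\ge2$. It has $k=O(p^r)$ generators. The identity $x\cdot bc_i=(bc_1)(b_1c_i)$ gives $x\wp\subset\mathfrak b$, and so
\[xp^e\mathfrak b\subset x\wp^2\subset\wp\mathfrak b .\]
By the Cayley--Hamilton theorem, some $t\equiv(xp^e)^k\bmod\wp$ kills $\mathfrak b$. Then $xt$ kills $\wp$, and $\ord\lambda(xt)=O(rp^r)$.
\end{proof}

\begin{theorem}\label{int}
Let $F=F_n$, let $K/F$ be any CM quadratic extension ramified at $\p$, and let $\chi$ be any finite order Hecke character of $K$. Then the measure of Lemma~\ref{measure} is integral. In particular $R_S(\chi\psi)$ is integral and congruent to $R_S(\chi)$ modulo $\m$, for every finite order character $\psi$ of $\Gamma$.
\end{theorem}
\begin{proof}
Factor \eqref{pet} for $F'$ over the characters of $\Gal(F'/\Q)$, using the conductor--discriminant formula. The characters of $\Gal(F_1/\Q)$ contribute a fixed non-zero number. Proposition~\ref{sym} applies to all the others. The Euler factors above $2N$ consist of $O(1)$ non-zero terms $1-x^k$, with $x$ in a fixed finite set and $k\mid d'$. Their valuations are $O(r)$. Thus $\ord\mathcal A(F')\ge\nu d'-O(r)$, and Proposition~\ref{cong} gives
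\begin{equation}\label{delta}
\delta(F')\ge-O(rp^r).
\end{equation}

We must show that $\mu(\chi)\ge0$, and may assume that it is finite. Apply Proposition~\ref{RS} over $F$ to $\tilde\kappa:G_\Q\to\Z/p^{r'}$. We get a polynomial $\sum_i\mathcal L_iY^i$ over $\ri[[\Gamma]]$ such that
\[\mu(\chi\zeta^{\tilde\kappa})=\delta(F)+\mu\Big(\sum_i\mathcal L_i(\zeta-1)^i\Big)\qquad(\zeta\in\mu_{p^{r'}}).\]
The number $\mu_0=\mu(\mathcal L_0)=\mu(\chi)-\delta(F)$ and the ramification index $e$ of $\ri$ do not depend on $r$.

For $t>0$, the minimum of the numbers $\mu(\mathcal L_i)+it$ is at most $\mu_0$. It is attained only once, except for at most $e\mu_0$ values of $t$, because at each exception the minimising $\mu(\mathcal L_i)$ changes monotonically within $\frac1e\Z\cap[0,\mu_0]$. For large $r$ we can therefore choose $k$ with $j<k\le r'$ such that $t=1/((p-1)p^{k-1})$ is not an exception. Then
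\[\mu(\chi\zeta^{\tilde\kappa})\le\mu(\chi)\qquad\text{for all $\zeta$ of order }p^k .\]

Fix such a $\zeta$ and put $\chi'=\chi\zeta^{\tilde\kappa}$. A character $\xi$ of $\Gal(F'/F)$ is the product of a character of $\Gamma$ and of $\zeta'^{\tilde\kappa}$ for some $\zeta'\in\mu_{p^j}$. Since $\zeta\zeta'$ has order $p^k$, we have $\mu(\chi'\xi)\le\mu(\chi)$. By \eqref{mu}, the Artin formalism, Proposition~\ref{RS} over $F'$, and \eqref{delta},
\[[F':F]\,\mu(\chi)\ge\sum_\xi\mu(\chi'\xi)=\mu(\chi'|_{KF'})\ge\delta(F')\ge-O(rp^r).\]
As $[F':F]=p^{r+j-n+1}$, letting $r\to\infty$ gives $\mu(\chi)\ge0$.
\end{proof}

\section{Congruences between special values}

Now let $F=F_n$ and $K=\Q(\mu_{p^n})$, and let $S$ be a finite set of primes of $F$ other than $\p$. Let $T$ be the torus $K^\times/F^\times$ over $F$. Let $\mathcal G$ be a finite $p$-group quotient of $T(F)\backslash T(\A_f)$ unramified outside $S\cup\{\p\}$. We shall show that the values $R_S(\chi)$, for $\chi$ a character of $\mathcal G$, come from an integral element of the group ring.

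Write $q_v=Nv$, and let $\U_{v,k}\subset T_v$ be the image of $(\ri_{F,v}+v^k\ri_{K,v})^\times$. The conductor exponent $c_v$ of $\chi$ is the least $k$ with $\chi(\U_{v,k})=1$. Put
\[L^*(\chi)=e_p(\sigma_n)u^{-\ord N_{\sigma_n}}\Omega^{-d}L^{(S)}(E/K,\chi,1),\]
where the Euler factor at $p$ is kept. If $c=c_\p\ge1$, then $\chi$ has conductor $\mathfrak P^{2c}$ at $\mathfrak P$. Its local root number is its value at an element of trace zero \cite{FQ}, which is $1$ since $\chi$ has odd order. If $c=0$, then $\chi(\mathfrak P)=1$. Hence
\begin{equation}\label{R}
R_S(\chi)=p^cu^{-2c}L^*(\chi)\quad(c\ge1),\qquad R_S(\chi)=(1-u^{-1})^2L^*(\chi)\quad(c=0).
\end{equation}

\paragraph{Toric periods:} Let $B\supset K$ be a totally definite quaternion algebra over $F$ to which $f$ transfers, and let $\Pi$ be the transfer. Only finitely many $B$ occur. For $v\nmid N$, let $x_0$ be a vertex of the tree of $B_v$ fixed by $\U_{v,0}$. If $v$ is non-split, let $x_0,x_1,\dots$ be a path along which $x_k$ has conductor $k$. We also write $x_k$ for a group element carrying $x_0$ to $x_k$. For $v\notin S$ we fix a vector of $\Pi_v$ as follows:
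\begin{enumerate}
\item if $v\nmid N$, the spherical vector attached to $x_0$;
\item if $v\mid N$ splits in $K$, the new vector relative to $T_v$;
\item if $v\mid N$ is inert, a non-zero $T_v$-invariant vector. If there is none, we discard $B$.
\end{enumerate}
These choices embed $V=\bigotimes_{v\in S}\Pi_v$ in $\Pi$. On $\Pi$ we use the norm
\[\|\phi\|=\max\{|\phi(gh)-\phi(g)|_p:\ g\in B_f^\times,\ h\in B_f^1\},\]
where $B_f^1$ is the group of finite adeles of reduced norm one. It is invariant under translation.

Choose a second CM extension $K'/F$ which is \emph{ramified at all $v\in S$}, and has the same completions as $K$ at $\p$ and at the primes outside $S$ dividing $N$. It embeds in $B$. Let $T'$ be its torus. The vectors 1--3 for $T'$ may be taken to be translates of those for $T$, so they define the same norm on $V$.

For either torus we use the following measures. For $v\in S$ we take $\vol\U_{v,k}=q_v^{-k}$ for $k\ge1$. For $v\notin S$ we take $\vol\U_{v,c_v}=1$. Outside $S$ our characters are ramified only at non-split primes not dividing $N$. At such a prime we translate the vector by $x_{c_v}$. With these conventions put
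\[P_\chi(\phi)=\int_{T(F)\backslash T(\A_f)}\phi(t)\chi(t)\,dt .\]

Waldspurger's formula (\cite{Wa}, \cite[Theorem 1.4]{YZZ}) says that, for the self-dual measures, $P_\chi(\phi_1)P_{\chi^{-1}}(\phi_2)$ is a constant independent of $K$ and $\chi$ times
\[L(E/K,\chi,1)\prod_v\alpha_v,\qquad
\alpha_v=\frac{L(1,\eta_v)L(1,\Pi_v,\ad)}{\zeta_v(2)L_v(E/K,\chi,1)}\int_{T_v}(t\phi_{1,v},\phi_{2,v})\chi(t)\,dt ,\]
where $\eta$ is the quadratic character of $K/F$.

In cases 2 and 3, $\alpha_v$ is non-zero, independent of $\chi$, and the same for both tori. In case 1, for the measure with $\vol\U_{v,0}=1$, it equals $1$ if $c_v=0$ and $L(1,\eta_v)^2q_v^{-c_v}$ otherwise (see \cite{CST}). Indeed, for $c_v\ge1$ the integral is $\vol(\U_{v,c_v})$ times the difference of the values of the spherical function at distances $0$ and $2$, and this difference is $\zeta_v(2)/L(1,\Pi_v,\ad)$.

Passing to our measures removes the factors $L(1,\eta_v)$. So we can scale the invariant bilinear form on $V$ in such a way that
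\begin{equation}\label{wald}
P_\chi(\phi_1)P_{\chi^{-1}}(\phi_2)=\Big(\prod_{v\notin S}q_v^{c_v}\Big)L^*(\chi)\int_{T_S}(t\phi_1,\phi_2)\chi(t)\,dt\qquad(\phi_i\in V).
\end{equation}
The same formula then holds for $K'$ up to a unit, with the same constant in the definition of $L^*$, because the discriminants of $K$ and $K'$ have the same $p$-part.

\begin{lemma}\label{tree}
Let $\phi\in\Pi$ be spherical at $v\nmid N$.

(a) If $\phi'$ is its translate to an adjacent vertex, then $\|\phi\pm\phi'\|=\|\phi\|$.

(b) If $v=\p$, then $|\phi(g)-u^{-1}\phi'(g)|_p\le\|\phi\|$ for all $g$.
\end{lemma}
\begin{proof}
(a) This is the argument of Ihara's lemma. Suppose that $\|\phi\|=1$ and $\|\phi\pm\phi'\|<1$. Then $\|h\phi-\phi\|<1$ for $h$ in the stabiliser of either vertex, and so for all $h\in SL_2(F_v)$. Modulo $\m$ the function $h\phi-\phi$ is $B_f^1$-invariant. Hence $h\mapsto h\phi-\phi\bmod\m$ is a homomorphism on $SL_2(F_v)$, and so it is zero. By strong approximation $\phi\bmod\m$ is $B_f^1$-invariant, a contradiction.

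(b) Modulo the closed disc of radius $\|\phi\|$, the function $y\mapsto\phi(gy)$ on the tree takes one value $y_0$ at even vertices and one value $y_1$ at odd vertices. The Hecke relations $a_py_0\equiv(p+1)y_1$ and $a_py_1\equiv(p+1)y_0$ can be written as
\[uy_0-y_1\equiv w(uy_1-y_0),\qquad uy_1-y_0\equiv w(uy_0-y_1).\]
As $1-w^2$ is a unit, $uy_0-y_1\equiv0$.
\end{proof}

\begin{proposition}\label{dual}
Let $e_1,e_2\in V$ satisfy $|(\phi,e_i)|_p\le\|\phi\|$ for all $\phi\in V$. Then $(e_1,e_2)$ is integral.
\end{proposition}
\begin{proof}
The group $T'_S$ is compact and has volume $2^{\#S}$. Its eigenspaces in $V$ have dimension at most one \cite{Tu,Sa}. Let $\mathsf j\in B^\times$ induce the conjugation of $K'$, and let $\mathsf j_S$ be its component at $S$. We claim that every eigenvector $\phi$ satisfies
\begin{equation}\label{key}
\|\phi\|^2\le|(\phi,\mathsf j_S\phi)|_p .
\end{equation}
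This suffices, since $(e_1,e_2)$ is the finite sum of the terms $(\phi,e_1)(\mathsf j_S\phi,e_2)/(\phi,\mathsf j_S\phi)$ over an eigenbasis.

Choose $s=\pm1$ such that $1-s/u$ is a unit. Choose a prime $\fl\nmid pN$ outside $S$ that is inert in $K'$, of residue characteristic $\ell$. Let $\mathcal T$ be the product of the maximal compact subgroups of the $T'_v$ for $v\ne\fl$. At each $v\notin S$ ramified in $K'$, apply $1+s_v\varpi_v$ to $\phi$, where $\varpi_v$ is a uniformiser of $K'_v$, $s_\p=s$, and $s_v=1$ otherwise. We obtain a $\mathcal T$-eigenvector $\tilde\phi$, and $\|\tilde\phi\|=\|\phi\|$ by Lemma~\ref{tree}(a). Since $T'(F)\cap\mathcal T=1$, the inverse of its character extends to a finite order character $\chi_0$ of $T'(F)\backslash T'(\A_f)$.

The group $T'(F)\backslash T'(\A_f)/\mathcal T$ is the product of a finite group $\Delta$ and a free $\Z_\ell$-module of finite rank. Representatives of the elements of $\Delta$ have distinct $\fl$-components modulo $T'(F)$. Indeed, if a torsion element is represented by $t$ with $t_\fl=1$, then a power of $t$ lies in $\mathcal T$, and so $t$ does.

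The theorem of Cornut and Vatsal \cite[Corollary 2.10]{CV} therefore applies. It says the following, in the finite Shimura set of the level of $\tilde\phi$. For large $k$, as $t$ runs over $T'(\A_f)$, the tuples $(\delta tx_k)_{\delta\in\Delta}$ fill every fibre of the reduced norm map that they meet. Here $x_k$ is taken at $\fl$. Both parities of $k$ are allowed, so $tx_k$ reaches every fibre in the Shimura set.

Pick $g$ and $h\in B_f^1$ with $|\tilde\phi(gh)-\tilde\phi(g)|_p=\|\phi\|$. We can find $k$, $t$ and $t'$ such that $tx_k=g$, $t'x_k=gh$, and $\delta tx_k=\delta t'x_k$ for all $\delta\ne1$. For one of $t$ and $t'$, say $t$, we then have
\[\Big|\sum_{\delta\in\Delta}\chi_0(\delta)\tilde\phi(\delta tx_k)\Big|_p\ge\|\phi\| .\]
Now apply Fourier inversion on a finite $\ell$-group. We obtain a finite order character $\chi'$, equal to $\chi_0$ on $\mathcal T$, such that the $\chi'$-period of $x_k\tilde\phi$, for the measure with $\vol\U_{\fl,k}=1$, has absolute value at least $\|\phi\|$. By the Hecke relations at $\fl$, this period is an integral multiple of $P_{\chi'}(\tilde\phi)$. The latter is $P_{\chi'}(\phi)$ times a power of $2$. Hence $|P_{\chi'}(\phi)|_p\ge\|\phi\|$.

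Translation by $\mathsf j$ interchanges the periods for $\chi'$ and $\chi'^{-1}$. At each $v\notin S$ it sends our local vector to a $T'_v$-translate of it, up to sign. So $P_{\chi'^{-1}}(\mathsf j_S\phi)\sim P_{\chi'}(\phi)$.

Finally, $\chi'$ is unramified above $p$, with value $s$ on a uniformiser. Thus $R_S(\chi')\sim(1-s/u)^2L^*(\chi')\sim L^*(\chi')$, where we add $\fl$ to $S$ if $\chi'$ ramifies there, the Euler factor being then trivial. This number is integral by Theorem~\ref{int} for $K'$. So \eqref{wald} for $K'$ gives \eqref{key}.
\end{proof}

\begin{theorem}\label{theta}
There is $\Theta\in\ri_{\C_p}[\mathcal G]$ with $\chi(\Theta)=R_S(\chi)$ for every character $\chi$ of $\mathcal G$.
\end{theorem}
\begin{proof}
Fix $B$ as above. Let $T_{in}$ be the product of the $T_v$ over the inert $v\in S$. Let $\U$ be the product of the $\U_{v,k}$ for $v\in S\cup\{\p\}$ and of the $\U_{v,0}$ for the other $v$. Take $k\ge1$ so large that $\U$ maps trivially to $\mathcal G$ and $T(F)\cap T_{in}\U=1$. Then $\mathcal H=T_{in}\U/\U$ acts freely on the finite set $\mathcal Y=T(F)\backslash T(\A_f)/\U$.

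For $t\in\mathcal Y$, and with the vertices taken at $\p$, put
\[\Lambda_t(\phi)=u^{-k}\big(\phi(tx_k)-u^{-1}\phi(tx_{k-1})\big).\]
By Lemma~\ref{tree}(b), $|\Lambda_t(\phi)|_p\le\|\phi\|$. The Hecke relation at $\p$ shows that these expressions form a distribution as $k$ varies, down to $k=0$ if we put $x_{-1}=\varpi_{\mathfrak P}x_0$. Put $Q=\prod_{v\in S}q_v^k$, a unit. For $\U$-invariant $\phi$ we obtain
\begin{equation}\label{dist}
\sum_{t\in\mathcal Y}\chi(t)\Lambda_t(\phi)=Q\,P_\chi(\phi)\cdot\begin{cases}u^{-c_\p}&c_\p\ge1,\\1-u^{-1}&c_\p=0.\end{cases}
\end{equation}

For $v\in S$ we define adjoint projectors $\mathsf e_v$ and $\mathsf e'_v$ of finite rank on $\Pi_v$. If $v$ is inert, both are the average over $\U_{v,k}$. If $v$ splits, identify $T_v$ with the matrices $\diag(a,1)$, and take an additive character $\psi_v$ of conductor $\ri_{F,v}$. We then average $\psi_v(\mp b)\mat ab01$ over $a\in1+v^k$ and $b\in v^{-k}$. In the Kirillov model the images are spanned by the characteristic functions of $\pm1+v^k$.

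All these averages are over groups of pro-order prime to $p$, so they do not increase $\|\cdot\|$. Let $\mathsf e$ and $\mathsf e'$ be their products over $S$, and let $\phi_i$ and $\phi_i'$ be dual bases of $\mathsf eV$ and $\mathsf e'V$. Apply Proposition~\ref{dual} to the vectors representing $\Lambda_t\mathsf e$ and $\Lambda_{t'}\mathsf e'$. It shows that the kernel
\[\mathcal K(t,t')=\sum_i\Lambda_t(\phi_i)\Lambda_{t'}(\phi_i')\]
is integral. This kernel is invariant under the diagonal action of $\mathcal H$, which is free. Therefore
\[\Theta_B=\frac1{Q\,\#\mathcal H}\sum_{t,t'\in\mathcal Y}\mathcal K(t,t')\,[t/t']\]
lies in $\ri_{\C_p}[\mathcal G]$.

Let $m_B(\chi)\in\{0,1\}$ be the multiplicity of $\chi^{-1}|_{T_{in}}$ in the tensor product of the $\Pi_v$ over the inert $v\in S$. By the choice of the projectors,
\[\sum_i\int_{T_S}(t\phi_i,\phi_i')\chi(t)\,dt=Q^{-1}\,\#\mathcal H\cdot m_B(\chi).\]
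With \eqref{R}, \eqref{wald} and \eqref{dist} this gives $\chi(\Theta_B)=m_B(\chi)R_S(\chi)$.

If $R_S(\chi)\ne0$, the global root number is $+1$. By the theorem of Tunnell and Saito \cite{Tu,Sa}, exactly one quaternion algebra then carries non-zero local $\chi$-functionals at all places. It is totally definite, and it is the only one of our algebras with $m_B(\chi)=1$. So $\Theta=\sum_B\Theta_B$ has the required property.
\end{proof}

We can now conclude.

\begin{theorem}\label{main}
Let $E/\Q$ be any elliptic curve, $p$ any odd prime of good ordinary reduction, and $m>1$ any $p$-power free integer. For every $n\ge1$ and every finite order character $\psi$ of $\Gamma$, the numbers $R(\rho_n\otimes\psi)$ and $R(\sigma_n\otimes\psi)$ are $p$-integral, and
\[|R(\rho_n\otimes\psi)-R(\sigma_n\otimes\psi)|_p<1 .\]
\end{theorem}
\begin{proof}
By Lemma~\ref{opt} we may take $E=E_1$. Let $S$ consist of the primes of $F_n$ dividing $m$, other than $\p$. Complex conjugation inverts $\chi_n$, and $\chi_n$ has odd order. So it is trivial on the ideles of $F_n$, and is a character of a group $\mathcal G$ as above. Since $\chi_n\equiv1\bmod\m$, Theorems~\ref{int} and~\ref{theta} give the congruences of integral numbers
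\[R_S(\chi_n\psi)\equiv R_S(\chi_n)\equiv R_S(1)\equiv R_S(\psi)\pmod\m .\qedhere\]
\end{proof}

\begin{corollary}
If $R(\sigma_1)$ is a $p$-adic unit, then $L(E,\rho,1)\ne0$ for every Artin representation $\rho$ of $\Gal(\Q_{FT}/\Q)$.
\end{corollary}
\begin{proof}
The representation $\sigma_n\otimes\psi$ is a sum of $p^{n-1}$ twists of $\sigma_1$ by characters of $\Gamma$. So $R(\rho_n\otimes\psi)\equiv R(\sigma_n\otimes\psi)\equiv R(\sigma_1)^{p^{n-1}}$ modulo $\m$. Every irreducible $\rho$ is some $\rho_n\otimes\psi$ or a summand of some $\sigma_1\otimes\psi$.
\end{proof}

\section{Remarks on Kato's congruences}

Theorem~\ref{int} shows that the abelian $p$-adic $L$-functions in Kato's congruences \cite{Ka} are integral for the N\'eron periods. Theorem~\ref{main} compares their values modulo $\m$. Kato's congruences are finer: they compare the power series themselves, modulo $p^{2n}$. We do not prove them here. The argument of Section~5 sees only anticyclotomic characters, so it does not give a congruence of power series in the cyclotomic variable.

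\end{document}
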